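# Self-dual directed hypergraphs and exact percolation thresholds with one-way bonds

Claude

*Autonomous unpublished manuscript*

## Abstract

Wierman and Ziff derived exact bond percolation thresholds from self-dual planar hypergraphs, and Bollobás and Riordan proved that every undirected self-dual hyperlattice model is critical. We extend these results to lattices with one-way bonds, where self-duality need not locate the threshold. We show that it does so whenever the linear part of the duality map is a rotation other than one particular quarter-turn, and we give a counterexample for both remaining types. For an arbitrary directed two-terminal generator, the threshold is the root of a single polynomial. In particular, for each $k\ge2$ there are infinitely many planar lattices, with every bond one-way, whose threshold is the root of $p+p^k=1$. The proof also extends the relation $p_c(L)+p_c(L^*)=1$ to all strongly connected periodic planar digraphs, with no symmetry assumption.

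## 1 Introduction

### 1.1 Bond Percolation

Let each bond of a periodic graph $L$ be open independently with probability $p$. Some bonds may be one-way, so that an open path can use them in only one direction. The threshold $p_c(L)$ marks the appearance of vertices from which infinitely many others can be reached. A second threshold, $p_s(L)$, marks the appearance of an infinite set of mutually reachable vertices. The two agree when all bonds are two-way.

For undirected lattices, exact values come from planar duality [10] and star-triangle transformations. Building on [3, 18, 21], Wierman and Ziff [20] placed a planar three-terminal generator in each hyperedge of a periodic self-dual 3-uniform hypergraph. Assuming an axis of symmetry, they showed that $p_c$ solves
$$P_p[ABC]=P_p[A|B|C].\tag{1}$$
Bollobás and Riordan [2] removed the symmetry and planarity assumptions on the lattice and generator, and allowed hyperedges of any size with arbitrary connection laws. The relation $p_c(L)+p_c(L^*)=1$ holds for all undirected periodic planar graphs [19, 6], and isoradial graphs are solved in [8].

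Duality for one-way bonds was developed by Dhar, Barma and Phani [5] and by Redner [17]. If the two directions of every edge are equally likely to be open, the set reachable from a vertex has the law of an undirected cluster, by McDiarmid's theorem [14]. Exact thresholds in this unbiased case appear in [4], and strongly connected clusters are studied further in [12, 15]. For biased edges no such reduction is available, as Grimmett's problem on randomly oriented lattices [7] illustrates. We know of no earlier criterion for criticality that covers biased edges.

### 1.2 The Directed Duality Construction

With one-way bonds, an open path blocks dual paths from only one side. Infinite open paths and infinite dual paths can therefore coexist, and a self-dual model can be supercritical. We determine which types of duality map exclude this.

Theorem 1 relates the thresholds of a directed model and its dual. Theorem 2 shows that a self-dual model is critical unless its duality map is of reflection type or is a clockwise quarter-turn. It also covers those two types when the model has a symmetry that rules out a preferred direction. Every undirected model has such a symmetry, so Theorem 2 contains the self-duality theorem of [2] and the main result of [20]. Theorem 3 gives the directed counterpart of (1).

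The proofs use sprinkling and seeds as in Grimmett and Marstrand [9], and the decision-tree method of [6]. Block constructions with little symmetry were given in other settings in [1, 13]. Here the lack of symmetry is handled by a degree argument on a disc of ellipses.

### 1.3 Equality of Percolation Thresholds

As in [20], the threshold depends on the generator and not on the admissible arrangement that carries it. Section 7 constructs infinitely many such arrangements. Section 6 shows that an inadmissible orientation of the same graph, with the same generator, can have a different threshold.

## 2 Background and Definitions

### 2.1 Directed Hyperlattice Models

Following [2], a *hyperlattice* $H$ is a connected, locally finite plane hypergraph invariant under a two-dimensional lattice $\Lambda$ of translations. Its hyperedges are polygons which meet only at vertices. An ordinary edge is a hyperedge with two corners. The dual $H^*$ has a vertex in each face of $H$, and for each hyperedge $e$ it has a hyperedge $e^*$ whose corners are the sides of $e$. We draw the two together as in [2], so that $H^{**}=H$ and an isomorphism from $H$ to $H^*$ also carries $H^*$ to $H$.

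A *state* of $e$ is the reachability relation among its corners in some finite digraph drawn inside $e$ without crossings. States are ordered by inclusion. The least state $\mathbf 0$ relates no two distinct corners, and the greatest state $\mathbf 1$ relates all pairs. With at most three corners, every reflexive transitive relation is a state.

A *model* $M$ gives the hyperedges independent states with $\Lambda$-periodic laws $\nu_e$. It is *porous* if $\nu_e(\mathbf 0)>0$ for all $e$. Reversing every relation gives the model $\overline M$. The models of [2] are those whose states are non-crossing partitions.

An *open path* is a sequence of vertices, each related to the next in the state of some hyperedge. We write $x\to y$ if there is an open path from $x$ to $y$. The out-cluster of $x$ is $\{y:x\to y\}$, its in-cluster is $\{y:y\to x\}$, and its strong cluster is their intersection. We say that $M$

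- *percolates* if some out-cluster or in-cluster is infinite with positive probability;
- *strongly percolates* if some strong cluster is infinite with positive probability;
- is *subcritical* if $P(x\to y)\le Ce^{-c|x-y|}$ for some $C,c>0$ and all $x,y$.

A standard block argument converts the last bound into exponential tails for cluster sizes.

### 2.2 Comparison of Models

The model $M^\varepsilon$ is obtained by *sprinkling*: each state is independently replaced by $\mathbf 1$ with probability $\varepsilon$.

Write $M'\prec M$ if $\nu'_e(U)<\nu_e(U)$ for every $e$ and every nonempty proper upset $U$ of states. This implies stochastic domination. Since it consists of finitely many strict inequalities, interpolation gives:
$$\text{if } M'\prec M,\text{ then } M'\prec N\text{ and }N^\varepsilon\prec M\text{ for some porous }N\text{ and some }\varepsilon>0.\tag{2}$$

We say that $M$ *improves* $N$ if, for some $\varepsilon>0$, the models $M$ and $N^\varepsilon$ can be coupled so that every step of an open path in $N^\varepsilon$ can be replaced by an open path of uniformly bounded diameter in $M$. This holds whenever $N\prec M$.

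It also holds for bond percolation on a strongly connected periodic plane lattice, with parameter $p$ in $N$ and $p'>p$ in $M$. To see this, choose periodically for each bond a closed directed walk through its two ends. Suppose that the walks have length at most $\ell$ and that each bond lies on at most $k$ of them. Pass from $p$ to $p'$ by giving each bond $k$ further independent chances to open, each of probability $\alpha$, where $(1-p)(1-\alpha)^k=1-p'$. Reserve one chance for each walk through the bond. The walks are then opened independently, each with probability at least $\alpha^\ell$, as required.

### 2.3 Symmetry

We consider homeomorphisms $\sigma$ of the plane satisfying $\sigma(x+\lambda)=\sigma(x)+T\lambda$ for $\lambda\in\Lambda$. The *linear part* $T$ is an automorphism of $\Lambda$ of finite order, which is automatic for an isomorphism from $H$ to $H^*$ [2]. Thus $\sigma(x)-Tx$ is bounded. After an orientation-preserving change of coordinates, $T$ is a rotation or a reflection. The identity counts as a rotation.

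Put $S=T$ if $\sigma$ maps $M$ to $M$, and $S=-T$ if $\sigma$ maps $M$ to $\overline M$. Then $S$ describes the action of the symmetry on directions of travel. We call $M$ *balanced* if it has a symmetry for which $S$ is a rotation other than the identity. An undirected model is balanced, since it equals its reversal and we may take $S=-I$.

## 3 Generators and Duality

Let $\pi$ be a state of $e$. For distinct sides $s,t$ of $e$, draw a chord from $s$ to $t$. The *dual state* $\pi^*$ relates $s$ to $t$ exactly when $\pi$ relates no corner on the left of the chord to a corner on its right. The dual states form a model $M^*$ on $H^*$.

Every model can be realized on an ordinary plane graph. Overlay drawings of all the states of $e$ in general position, put vertices at the crossings, and add edges to make the result connected. Doing this periodically gives a plane graph $\Gamma$. Each edge of $\Gamma$ carries two opposite arcs, and the state of $e$ determines which arcs inside $e$ are open.

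The dual of an arc is obtained by turning it counterclockwise through a right angle. It is open exactly when the original arc is closed. The usual planar duality [5] then has the following form.

**(D1)** An open dual path cannot cross an open path from that path's right to its left.

**(D2)** If no open arc leaves a vertex set, then its boundary consists of open dual arcs having the set on their left. Hence a finite out-cluster, and likewise a finite in-cluster, is surrounded by an open dual circuit. If no open path crosses a rectangle from one side to the opposite side, then an open dual path joins the other two sides, up to a bounded error.

Applied inside $e$, these facts show that the dual arcs realize $\pi^*$. We may therefore pass freely between paths in $M,M^*$ and paths in $\Gamma,\Gamma^*$, at the cost of bounded displacements.

Duality reverses the order of states. It commutes with reversal and with orientation-preserving homeomorphisms, and
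$$M^{**}=\overline M.\tag{3}$$
In particular, $M'\prec M$ if and only if $M^*\prec M'^*$.

**Theorem 1.** *Let $(M_p)_{0<p<1}$ be porous models such that $M_{p'}$ improves $M_p$ whenever $p<p'$. Let $p_c=\inf\{p:M_p\text{ percolates}\}$.*

*(a) If $p<p_c$, then $M_p$ is subcritical and $M_p^*$ strongly percolates.*

*(b) If $p>p_c$, then $M_p$ has infinite out-clusters and infinite in-clusters, and $M_p^*$ does not strongly percolate.*

*(c) If $p>p_c$ and $M_p$ is balanced, then $M_p^*$ is subcritical and $M_p$ strongly percolates.*

By Section 2.2, this applies to every strongly connected periodic plane lattice $L$. Parametrize its dual network $L^*$ by $q=1-p$. The dual of a one-way bond is always passable in one direction, and is passable in the other with probability $q$. Theorem 1 gives
$$p_c(L)+p_s(L^*)=1.$$
If $L$ is balanced, as the Manhattan lattice is, then also $p_c(L)=p_s(L)$ and $p_c(L)+p_c(L^*)=1$.

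A model is *self-dual* if some $\sigma$ as in Section 2.3 maps $M$ to $M^*$.

**Theorem 2.** *Let $M$ be self-dual under a map with linear part $T$. Suppose that $T$ is a rotation other than the clockwise quarter-turn, or that $M$ is balanced. Then every $M'\succ M$ strongly percolates, and every $M'\prec M$ is subcritical.*

No positive correlation is assumed within a hyperedge.

## 4 Reduction to a Single Equation

Let $K$ be a periodic connected plane graph in which each edge has a tail $A$ and a head $B$. Orient the dual graph by turning each edge clockwise, and call the result $K^\dagger$. We call $K$ *admissible* if some $\sigma$ maps $K$ to $K^\dagger$, with linear part a rotation other than the clockwise quarter-turn.

An edge has four states: two-way, forward only, backward only, and blocked. Give them probabilities $a,b_+,b_-,c$ on every edge. Duality exchanges the two-way and blocked states. It takes a forward-only edge of $K$ to a forward-only edge of $K^\dagger$, and similarly for backward-only edges. The dual model is therefore $K^\dagger$ with probabilities $c,b_+,b_-,a$. So the single equation $a=c$ gives self-duality, whatever the bias between $b_+$ and $b_-$.

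A *directed generator* $G$ is a finite graph with one-way or two-way bonds and two distinct terminals $A,B$, each reachable from the other. It need not be planar. Let $L_{G,K}$ be the lattice obtained by replacing every edge of $K$ by $G$.

**Theorem 3.** *Let $K$ be admissible. The model with probabilities $(a,b_+,b_-,c)$ strongly percolates if $a>c$ and is subcritical if $a<c$. Consequently, for every directed generator $G$,*
$$p_c(L_{G,K})=p_s(L_{G,K})=p_0,$$
*where $p_0$ is the unique root in $(0,1)$ of*
$$P^G_p[A\to B]+P^G_p[B\to A]=1.\tag{4}$$

*Proof, assuming Theorem 2.* Replacing both $a$ and $c$ by $(a+c)/2$ gives a self-dual model $M$. Every nonempty proper upset contains $\mathbf 1$ and omits $\mathbf 0$. So the given model is $\succ M$ when $a>c$ and $\prec M$ when $a<c$, and Theorem 2 applies.

For a generator, the left side of (4) is $2a+b_++b_-=1+a-c$. It increases strictly from $0$ to $2$ as $p$ runs from $0$ to $1$. Since $G$ is finite, infinite clusters in $L_{G,K}$ correspond to infinite clusters in the model on $K$. ∎

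Thus (4) says that full connection and no connection of the terminals are equally likely, exactly as (1) does.

## 5 Proof of Exact Solution

We use three published results.

**(A)** [16] Suppose that an event $E$ depends on finitely many independent finite-valued variables and is determined by a decision tree. Then $P(E)(1-P(E))\le\sum_e\delta_eI_e$. Here $\delta_e$ is the probability that variable $e$ is queried, and $I_e$ is the probability that resampling it changes the indicator of $E$.

**(B)** [6, Lemma 3.1] Let $f_n$ be a uniformly bounded, convergent sequence of nonnegative increasing differentiable functions on $[0,t_0]$, with $f_n'\ge nf_n/\sum_{j<n}f_j$ for all $n\ge1$. Then there is $t_1\in[0,t_0]$ such that $f_n(t)$ decays exponentially for $t<t_1$, and $\lim f_n(t)\ge t-t_1$ for $t>t_1$.

**(C)** [2, Lemma 3.2] Give a finite poset a probability measure which charges its greatest element. There is an increasing function $F:(0,1]^2\to(0,1]$ such that $P(U\cap V)\ge F(P(U),P(V))$ for all upsets $U,V$ of positive probability in any power of the poset.

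By grouping the hyperedges of one period and reversing the order, we may apply (C) to decreasing events in a porous model.

### 5.1 Sharpness

**Lemma 1.** *If $N$ is porous and $N^\varepsilon$ does not percolate for some $\varepsilon\in(0,1)$, then $N$ is subcritical.*

*Proof.* Scale the plane so that hyperedges have diameter at most $1$. Let $E_n^+(v)$ be the event that an open path leads from $v$ to distance at least $n$ from $v$. Define $E_n^-(v)$ in the same way for paths into $v$. Let $P_t$ be the law of $N^t$ for $0\le t\le\varepsilon$. Let $f_n(t)$ be the sum of $P_t(E_n^\pm(v))$ over both signs and over one vertex $v$ from each $\Lambda$-orbit.

Fix one such event $E$, with $n\ge1$. It depends only on hyperedges having a vertex at distance less than $n$ from $v$. For $1\le k\le n$, a path witnessing $E$ visits the shell $\{y:k-1<|y-v|\le k\}$. So $E$ is determined by exploring these hyperedges both forwards and backwards from the shell.

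A hyperedge is queried only if one of its vertices $y$ is joined to or from the shell. For a given $y$ this has probability at most $f_j(t)$, where $j=\lfloor(\,||y-v|-k|-1)_+\rfloor$. Averaged over $k$, each query probability is therefore at most $Cn^{-1}\sum_{j<n}f_j(t)$. Moreover,
$$\frac{d}{dt}P_t(E)=\frac1{1-t}\sum_eP_t(E\text{ fails, but holds when }e\text{ is set to }\mathbf 1)\ge\frac12\sum_eI_e.$$
Porosity bounds $1-P_t(E)$ away from zero. Applying (A) and summing over the events gives $f_n'\ge c\,nf_n/\sum_{j<n}f_j$.

Now apply (B) to $f_n/c$. Since $f_n(\varepsilon)\to0$, we have $t_1=\varepsilon$. Hence $f_n(0)$ decays exponentially. ∎

### 5.2 Open Directions

Throughout Sections 5.2 and 5.3, $N$ is a porous model which percolates, and $M$ improves $N$.

A *frame* is a positive definite symmetric $2\times2$ matrix $\Phi$, and its *size* is its smaller eigenvalue. Coordinates in the frame are obtained by applying $\Phi^{-1}$. Bounded Euclidean distances thus become negligible as the size grows.

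A unit vector $u$ is *$(\eta,\delta)$-open* in $\Phi$ if, in these coordinates, the following holds for every $x$. With probability at least $1-\delta$, some open path starts within $\eta$ of $x$, ends within $\eta$ of $x+u$, and stays within $\eta$ of the segment $[x,x+u]$.

**Lemma 2.** *For all $\eta,\delta\in(0,1)$, every frame of sufficiently large size has an $(\eta,\delta)$-open direction for $M$.*

*Proof.* Because bounded distances are negligible, it suffices to treat $x=0$ and the model $N^\varepsilon$, for a given $\varepsilon\in(0,1)$. Reversal only changes the sign of $u$, so we may assume that $N$ has infinite out-clusters. We work in the coordinates of the frame and write $D(x,\rho)$ for a disc. Set
$$k=\lceil4/\eta\rceil,\qquad \rho=\frac{\eta}{4k},\qquad \alpha=\frac{\varepsilon}{2k},\qquad \gamma=(1-\varepsilon)\min_e\nu_e(\mathbf 0).$$
Choose $m$ with $(1-\alpha)^m\le\delta/(3k)$, and put $\delta'=\gamma^m\delta/(3k)$. None of the constants below depends on the frame, whose minimum size is chosen last.

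*One step.* Let $Q$ be the set of vertices in a fixed Euclidean disc about the origin, large enough that its $\Lambda$-translates cover all vertices. Take unit vectors $u_1,\dots,u_J$ such that every unit vector is within $\eta/8$ of one of them. Let $F_j$ be the event that an open path inside $D(0,2/k)$ leads from $Q$ to $D(u_j/k,\rho)$.

If $Q$ has an infinite out-cluster, then some $F_j$ occurs, as one sees by stopping a path when it first leaves $D(0,1/k)$. Suppose that each $F_j$ fails in $N$ with probability greater than $\delta'$. By (C), they all fail together with probability at least some $\delta''>0$ depending only on $\delta'$, $J$ and $N$. By ergodicity, we can choose $Q$ so large that its out-cluster is finite with probability less than $\delta''$. With this choice, some $F_j$ has probability at least $1-\delta'$. Fix that $j$ and put $u=u_j$.

*Chaining the steps.* Let $\omega_0$ have law $N$, and obtain $\omega_{i+1}$ from $\omega_i$ by two independent $\alpha$-sprinklings. Then $\omega_k$ is dominated by $N^\varepsilon$. Let $W$ be the $\eta$-neighbourhood of $[0,u]$. Let $C_i$ be the set of vertices reached from $Q$ by $\omega_i$-open paths in $W$.

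Say that stage $i$ *succeeds* if $C_i$ contains $z+Q$ for some period $z$ with $|z-iu/k|\le2i\rho$. Stage $0$ succeeds, and success at stage $k$ gives the required path. It is enough to show that, given success at stage $i<k$, stage $i+1$ fails with probability at most $\delta/k$.

Condition on $C_i=C$, choose such a $z$ as a function of $C$, and put $Z=D(z+u/k,\rho)$. Note that $D(z,2/k)\subset W$. Call a hyperedge *touching* if it has a vertex in $C$. The event $C_i=C$ depends only on touching hyperedges, so all others keep their unconditioned law.

Suppose that $C$ misses $Z$. Let $Y$ be the set of touching hyperedges having a vertex from which $Z$ can be reached, inside $W$, by an $\omega_i$-open path that uses no touching hyperedge. Paths of length zero are allowed.

For the purpose of estimating $|Y|$, resample the touching hyperedges from their unconditioned law in $\omega_i$. The resulting configuration dominates $N$ in law, so the translate of $F_j$ by $z$ has probability at least $1-\delta'$. A path witnessing this event starts in $C$, and the last touching hyperedge it uses belongs to $Y$. The event therefore fails if every member of $Y$ is resampled to $\mathbf 0$. Since $Y$ is independent of the resampled states,
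$$\gamma^m\,P(|Y|\le m\mid C_i=C)\le\delta'.$$
If the first sprinkling sets any member of $Y$ to $\mathbf 1$, the cluster reaches $Z$. So, whether or not $C$ misses $Z$, the cluster reaches $Z$ after the first sprinkling except with probability
$$\delta'\gamma^{-m}+(1-\alpha)^m\le\frac{2\delta}{3k}.$$

Let $\widehat Q$ be a finite connected set of hyperedges covering $Q$. Choose $n$ with $(1-\alpha^{|\widehat Q|})^n\le\delta/(3k)$. The disc $Z$ is at distance at least $1/(2k)$ from the origin, so in a large frame an open path from $Q$ to $Z$ has large Euclidean diameter. Within a bounded Euclidean distance of its endpoint, it therefore visits $n$ translates $z'+Q$ for which the sets $z'+\widehat Q$ are disjoint. These sets lie in $W$.

Except with probability $\delta/(3k)$, the second sprinkling sets every hyperedge of one such $z'+\widehat Q$ to $\mathbf 1$. Then $z'+Q\subset C_{i+1}$ and $|z'-z-u/k|\le2\rho$, so stage $i+1$ succeeds. ∎

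Lemma 2 gives no control over the direction. The next lemma obtains two transversal directions by varying the frame.

**Lemma 3.** *For all $\eta,\delta\in(0,1)$, there are frames of arbitrarily large size with two $(\eta,\delta)$-open directions $u,v$ for $M$ such that $\det(u,v)\ge\sqrt3/2$.*

*Proof.* Fix a large $r$. For $r\le\lambda\le\lambda_0$ and $\theta\in\mathbb R/\pi\mathbb Z$, let $\Phi(\lambda,\theta)$ have eigenvalue $\lambda$ in direction $\theta$ and eigenvalue $r$ in the perpendicular direction. These frames form a closed disc, with polar coordinates $(\lambda-r,2\theta)$. By Lemma 2, each has an $(\eta/3,\delta)$-open direction.

If $\lambda_0$ is large, then the direction $\theta+\pi/2$ is $(\eta/3,\delta)$-open in every boundary frame $\Phi(\lambda_0,\theta)$. Indeed, the region to be crossed has Euclidean length of order $r$ and width of order $\eta\lambda_0$. It contains disjoint chains of hyperedges joining its two ends, with lengths bounded in terms of $r$, and their number tends to infinity with $\lambda_0$. Sprinkling sets one whole chain to $\mathbf 1$ with probability tending to one, uniformly in $\theta$ and in the position of the region.

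Triangulate the disc so finely that $\|\Phi^{-1}\Phi'-I\|\le\eta/3$ for adjacent vertices $\Phi,\Phi'$. A direction that is $(\eta/3,\delta)$-open in $\Phi'$ is then $(\eta,\delta)$-open in $\Phi$. Require also that consecutive boundary values of $\theta$ differ by less than $\pi/3$. Label each vertex by the angle modulo $\pi$ of an $(\eta/3,\delta)$-open direction, using $\theta+\pi/2$ on the boundary.

Suppose that adjacent labels always differ by less than $\pi/3$, and represent their differences in $(-\pi/3,\pi/3)$. The sum around a triangle is a multiple of $\pi$ of absolute value less than $\pi$, so it is zero. The sum around the boundary is then zero as well. But the boundary labels turn through $\pi$, a contradiction.

Hence two adjacent labels differ by at least $\pi/3$ modulo $\pi$. Both corresponding directions are $(\eta,\delta)$-open in either frame, and we order them so that their determinant is positive. ∎

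### 5.3 Decay in the Dual

**Lemma 4.** *There are a nonzero linear function $h$ and $c>0$ such that, for every $C_0$, there is a constant $C$ with*
$$P(x\to y\text{ in }M^*)\le Ce^{-c|x-y|}\qquad\text{whenever }h(y-x)\ge-C_0.$$
*If $M$ is balanced, then $M^*$ is subcritical.*

*Proof.* Put $s=1/100$. Apply Lemma 3 with $\eta=s/4$ and a small absolute constant $\delta$ specified below. Take coordinates in which $\Phi u$ and $\Phi v$ become $(1,0)$ and $(0,1)$. This preserves orientation, and it enlarges distances in the frame by a factor of at most $\sqrt2$. With a large frame, all hyperedges of $H$ and $H^*$ have diameter at most $s/2$. Each eastward or northward unit segment is then followed, within distance $s$, by an open path of $\Gamma$ with probability at least $1-\delta$.

Call $z\in s\mathbb Z^2$ *good* if this happens for both the eastward segment centred at $z+(0,3s)$ and the northward segment centred at $z-(3s,0)$. A point is bad with probability at most $2\delta$. Points at mutual sup-distance greater than $2$ are good or bad independently.

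Partition the plane into cells of side $s$ centred at the grid points. Let $R(z)=z+[-\frac14,\frac14]^2$ and $h(x_1,x_2)=x_2-x_1$. Follow an open dual path from the cell of $z$ to its first vertex outside $R(z)$, and let $z'$ be the centre of the cell reached. In all cases,
$$\|z'-z\|_\infty\le 3/10,\qquad h(z'-z)\le 3/5.$$
If $z$ is good, (D1) prevents the path from getting more than $4s$ north of $z$ or more than $4s$ west of $z$. It must leave $R(z)$ to the south or the east, so
$$h(z'-z)\le-\tfrac14+5s=-\tfrac15.$$

Now take an open dual path from $x$ to $y$, and let $z_0$ be the centre of the cell containing $x$. Given $z_i$, start at the last visit of the path to the cell of $z_i$. Follow it out of $R(z_i)$ to define $z_{i+1}$, and stop if it never leaves. This gives distinct points $z_0,\dots,z_n$ with $y\in R(z_n)$ and $n\ge\|x-y\|_\infty-1$.

If $b$ of the points $z_0,\dots,z_{n-1}$ are bad, then
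$$-C_0\le h(y-x)\le1+\tfrac35b-\tfrac15(n-b).$$
Thus $b\ge n/4-C_1$, where $C_1$ depends only on $C_0$.

There are at most $61^{2n}$ sequences and at most $2^n$ choices of their bad points. Any $b$ distinct grid points include at least $b/401^2$ at mutual sup-distance greater than $2$. The probability in question is therefore at most
$$\sum_{n\ge\|x-y\|_\infty-1}(2\cdot61^2)^n\,(2\delta)^{(n/4-C_1)/401^2}.$$
For a sufficiently small absolute $\delta$, this is at most $C2^{-\|x-y\|_\infty}$.

Finally, suppose that $M$ is balanced. The symmetry preserves orientation, so it is also a symmetry of $M^*$. Its powers replace $y-x$ by $S^j(y-x)+O(1)$ without changing the connection probability. If $S$ has order $d$, then $I+S+\dots+S^{d-1}=0$. Hence $h(S^j(y-x))\ge0$ for some $j<d$, and the bound holds for all $x,y$. ∎

### 5.4 Completion of the Proofs

**Lemma 5.** *For any model $M$, if $M^*$ is subcritical, then $M$ strongly percolates.*

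*Proof.* By (D2), a lengthwise open crossing of a $4n\times n$ rectangle in a prescribed direction fails with probability exponentially small in $n$. Let $\mathcal A_j$ be the annulus between the squares of radii $2^j$ and $2^{j+1}$ about the origin.

By the Borel–Cantelli lemma, almost surely the following hold for all large $j$. There is an open circuit around the origin in $\mathcal A_j$, formed from four rectangle crossings. There are also open paths crossing $\mathcal A_j\cup\mathcal A_{j+1}$ both outwards and inwards. Paths in $\Gamma$ that meet share a vertex, so all these circuits belong to one strong cluster. ∎

*Proof of Theorem 1.* For (a), choose $p'\in(p,p_c)$. Since $M_{p'}$ improves $M_p$ and does not percolate, Lemma 1 shows that $M_p$ is subcritical. Lemma 5 and (3) show that $M_p^*$ strongly percolates.

For (b), apply Lemma 4 with $M=M_p$ and $N=M_{p'}$, where $p_c<p'<p$. One of $h(y-x)$ and $h(x-y)$ is nonnegative. So the probability that $x$ and $y$ lie in the same strong cluster of $M_p^*$ decays exponentially in $|x-y|$, and all such clusters are finite. Summing the same bound shows that the probability of an open dual circuit surrounding the disc of radius $r$ tends to zero as $r\to\infty$. By (D2), $M_p$ has infinite out-clusters and infinite in-clusters.

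Part (c) follows from Lemmas 4 and 5. ∎

*Proof of Theorem 2.* If $T$ is a rotation, then $\sigma$ commutes with duality. By (3), $\sigma^2$ maps $M$ to $\overline M$, with $S=-T^2$. So $M$ is balanced unless $T$ is a quarter-turn. It remains to consider two cases: $M$ is balanced, or $T$ is the counterclockwise quarter-turn.

Suppose that some $M'\prec M$ percolates. By (2), $M$ improves a porous model which percolates.

If $M$ is balanced, Lemma 4 shows that $M^*$ is subcritical. This is impossible, because $M^*$ is isomorphic to $M$, which percolates.

If $T$ is the counterclockwise quarter-turn, apply Lemma 2 to the frame $rI$ with $r$ large, $\eta=1/100$ and $\delta=1/4$. It gives an open direction $u$ for $M$. By self-duality, $Tu$ is $(2\eta,\delta)$-open for $M^*$. Take unit segments in directions $u$ and $Tu$ with a common midpoint. With probability at least $1/2$, an open path follows the first and an open dual path follows the second. The dual path then crosses the open path from right to left, contradicting (D1).

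Thus no model $\prec M$ percolates. Given $M'\prec M$, take $N$ and $\varepsilon$ from (2). Then $N^\varepsilon$ does not percolate, so $N$ is subcritical by Lemma 1, and hence so is $M'$.

Finally, let $M'\succ M$. Then $M'^*\prec M^*$, and $M^*$ is isomorphic to $M$, so $M'^*$ is subcritical. Lemma 5 completes the proof. ∎

## 6 Exceptional Dualities

Let $G_k$ consist of a one-way bond from $A$ to $B$ and a directed path of $k$ one-way bonds from $B$ to $A$. Equation (4) becomes
$$p+p^k=1.\tag{5}$$

Orient every edge of $\mathbb Z^2$ east or north, and call the result $K_0$. The edges of $K_0^\dagger$ point south or east. So $K_0$ is mapped to $K_0^\dagger$ by a clockwise quarter-turn and also by a reflection, each followed by a translation.

With the generator $G_3$, the model on $K_0$ is self-dual at the root $p_0$ of (5). This root exceeds $2/3$, since $2/3+(2/3)^3=26/27$. However, the forward bonds alone form ordinary oriented bond percolation on $\mathbb Z^2$, whose threshold is at most $2/3$ by Liggett's theorem [11]. The model therefore percolates for $2/3<p<p_0$.

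These models are $\prec$ the self-dual one, because every nonempty proper upset is a nonconstant increasing event in the generator. Hence neither reflections nor the clockwise quarter-turn can be allowed in Theorem 2 without a further hypothesis.

## 7 Infinitely Many Structures

Identify the plane with $\mathbb C$ and put $\tau=(1+i)/2$. Describe an orientation $K$ of $\mathbb Z^2$ by the unit vector $f(z)$ along the edge with midpoint $z$. The edge of $K^\dagger$ at $z$ has direction $-if(z)$. So translation by $\tau$ maps $K$ to $K^\dagger$ exactly when
$$f(z+\tau)=if(z)\quad\text{for every midpoint }z.\tag{6}$$

The midpoints lie on the diagonals $x-y\in\mathbb Z+\frac12$, and (6) leaves two choices on each diagonal. For every $n$, this gives $2^n$ admissible orientations with periods $(n,0)$ and $(2,2)$.

A simple example has even columns pointing south, odd columns pointing north, and every horizontal edge pointing from an even column to an odd one. By Theorem 3, the resistor–diode network with this staggered bias has critical surface $a=c$, for all $b_+$ and $b_-$.

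For $k\ge2$, the lattice $L_{G_k,K}$ is planar, every bond is one-way, and no two bonds are antiparallel. For every periodic $K$ satisfying (6), both of its thresholds equal the root of (5). For $k=2$ this is $(\sqrt5-1)/2$. For $k=3$ it exceeds $2/3$, and so differs from the threshold of $L_{G_3,K_0}$. Theorem 3 therefore cannot be obtained by replacing the generator with an equivalent undirected one.

The vertices of total degree eight in $L_{G_k,K}$, together with the bonds between them, recover $K$. Automorphisms of the graph $\mathbb Z^2$ are isometries, so the index in $\mathbb Z^2$ of the translation group of $K$ is an isomorphism invariant. Reversing every $n$th diagonal of the simple example makes this index arbitrarily large. Each of the infinitely many distinct roots of (5) is thus the threshold of infinitely many non-isomorphic one-way lattices.

Every threshold given by (1) also arises from (4). Take two copies of an undirected three-terminal generator. In the first, attach $A$ to the tail and $B$ to the head, and direct the bonds at the tail away from it. In the second, attach $A$ and $B$ to the head and $C$ to the tail, and direct the bonds at the head away from it. The forward probability is $P_p[ABC]+P_p[AB|C]$. The backward probability is $P_p[ABC]+P_p[AC|B]+P_p[A|BC]$. Their sum is $1+P_p[ABC]-P_p[A|B|C]$, so (4) reduces to (1).

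## 8 Concluding Remarks

The self-dual hypergraph method extends to one-way connections, with hyperedges of any size and arbitrary laws within them. Rotations other than the clockwise quarter-turn always force criticality. The two remaining types of duality do so for balanced models, but not in general.

Three questions are not settled here. The proofs use sprinkling, so they do not decide whether an infinite cluster exists at the threshold itself. For a directed generator with three or more terminals, self-duality generally imposes several equations, and one bond probability need not satisfy them all. Finally, the thresholds of unbalanced models with an exceptional duality, including the model of [7], are not determined by this method.
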